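\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\overleftarrow{Z}}
\renewcommand{\tilde}{\widetilde}

\title[The polymer local limit theorem by pigeonhole]{A pigeonhole proof of the local limit theorem for directed polymers: discrete and continuous models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the local limit theorem of Sinai and Vargas for directed polymers in dimension $d\ge 3$, in the whole $L^2$ region. We cut time into a fixed number of blocks and discard the block in which two replicas overlap least. This reduces the pinned second moment directly to one for free paths. The same argument covers the random walk model and the Brownian model in a Poisson environment.

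\bigskip

\noindent\textsc{R\'esum\'e:} Nous donnons une preuve courte du th\'eor\`eme limite local de Sinai et Vargas pour les polym\`eres dirig\'es en dimension $d\ge 3$, dans toute la r\'egion $L^2$. On d\'ecoupe le temps en un nombre fix\'e de blocs et on supprime celui o\`u deux r\'epliques se recouvrent le moins. Le m\^eme argument s'applique au mod\`ele discret et au mod\`ele brownien.
\end{abstract}

\section{Introduction}

A directed polymer is a random path whose law is reweighted by a random space-time environment. In dimension $d\ge3$ and at high temperature, the path remains diffusive, as shown by Imbrie and Spencer \cite{IS} and by Bolthausen \cite{Bo}. The local limit theorem is a finer statement: when both ends of the path are pinned, the partition function is asymptotically a product of two free partition functions, one for each end.

Sinai \cite{Si} proved this for the random walk model in the $L^2$ region. He used a perturbation expansion and looked for a large gap between the interaction times. Vargas \cite{Va} gave a second proof and extended the theorem to the Brownian model of Comets and Yoshida \cite{CY05}. He first removes the environment away from the two ends, and then decouples the ends. The difficulty is in the first step. It rests on a uniform exponential moment for the overlap of two bridges, obtained by potential theory and followed by a truncation and H\"older's inequality. Comets, Cosco and Mukherjee \cite{CCM} follow the same route for a Gaussian environment. Endpoints beyond the diffusive scale are treated in \cite{CNN,HKNN}.

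For the random walk model, Junk \cite{Ju} went beyond the $L^2$ region. Recently, Junk and Lacoin \cite{JL} found a simpler proof, which gives $L^p$ convergence in the entire weak disorder phase. Both papers erase the environment in a macroscopic time slice. In \cite{JL}, the sliced partition function is factorized using the central limit theorem for the polymer. The effect of the slice is bounded in terms of a shorter pinned partition function, and a recursion over dyadic scales closes the estimate. These results are much more general than the one considered here, and we do not recover them.

Our aim is a simpler proof of the theorems of Sinai and Vargas, under their original hypotheses. We keep the two steps of \cite{Va} and the slice of \cite{Ju,JL}, but we \emph{let the pair of replicas choose the slice}. Among $K$ blocks of time, one carries at most a fraction $1/K$ of their overlap. It can be discarded if the coupling constant is multiplied by $K/(K-1)$, which is harmless for large $K$. Outside a block, a bridge has a bounded density with respect to two free paths. The first step thus comes down to one deterministic inequality, Lemma \ref{lem:block}, whose use here is new to our knowledge. We need no expansion, potential theory, recursion, polymer central limit theorem or prior moment bound for bridges. The only estimate we quote is the local limit theorem for the simple random walk.

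The rest of this section defines the two models. Section 2 states the theorem for each of them, and Section 3 contains the proofs. Throughout, $\mu(f)$ denotes the integral of $f$ under a measure $\mu$.

\subsection{The random walk model}

\begin{itemize}
\item Under $P^x$, the path $(\omega_t)_{t\in\N}$ is a simple random walk on $\Z^d$ started at $x$. We write $P=P^0$ and $p_t(z)=P(\omega_t=z)$. In this model all times are integers, and an interval of times means the set of integers it contains.

\item Under $Q$, the variables $\eta(s,z)$, $(s,z)\in\N\times\Z^d$, are i.i.d., and $\lambda(\beta)=\ln Q(e^{\beta\eta(s,z)})$ is finite for all real $\beta$. For a finite set $V$ of space-time sites, $\eta(V)$ is the sum of $\eta$ over $V$ and $|V|$ is the cardinality of $V$.

\item For a set $I$ of times, let $V_I(\omega)=\{(s,\omega_s):s\in I\}$. When $I$ is bounded, the weight of $\omega$ on $I$ at inverse temperature $\beta\in\R$ is
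\begin{equation}\label{eq:weight}
e_I(\omega)=\exp\big(\beta\eta(V_I(\omega))-\lambda(\beta)|V_I(\omega)|\big).
\end{equation}
\end{itemize}

Let $P_t^{x,y}=P^x(\,\cdot\mid\omega_t=y)$ be the bridge, defined when $p_t(y-x)>0$. For $0<l\le t$, the forward, backward and pinned partition functions are
\begin{equation}\label{eq:Z}
\begin{gathered}
Z_l^x=P^x(e_{(0,l]}),\qquad
\bZ^y_{t,l}=P^y\big(e_{(t-l,t]}(\omega_{t-\cdot})\big),\\
W_t^{x,y}=P_t^{x,y}(e_{(0,t]}),
\end{gathered}
\end{equation}
where $\omega_{t-\cdot}$ is the path $s\mapsto\omega_{t-s}$. Explicitly,
\[
\bZ^y_{t,l}=P^y\Big(\exp\sum_{j=0}^{l-1}\big(\beta\eta(t-j,\omega_j)-\lambda(\beta)\big)\Big).
\]
The process $(Z^x_l)_l$ is a positive martingale, and $Z_\infty^x$ denotes its almost sure limit.

\subsection{The Brownian model}

\begin{itemize}
\item Under $P^x$, the path $(\omega_t)_{t\ge0}$ is a standard Brownian motion in $\R^d$ started at $x$. We write $P=P^0$ and $p_t(z)=(2\pi t)^{-d/2}e^{-|z|^2/2t}$. The measure $P_t^{x,y}$ is the Brownian bridge from $x$ to $y$ in time $t$.

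\item Under $Q$, $\eta$ is a Poisson random measure of unit intensity on $\R_+\times\R^d$. Here $|V|$ is the Lebesgue measure of $V$ and $\lambda(\beta)=e^\beta-1$.

\item Let $U(z)$ be the closed ball of volume one centred at $z$. For a finite union of intervals $I$, let $V_I(\omega)=\{(s,z):s\in I,\ z\in U(\omega_s)\}$.
\end{itemize}

The weights and partition functions are again given by \eqref{eq:weight} and \eqref{eq:Z}, and $Z^x_\infty$ is again the limit of the martingale $(Z^x_l)_l$. In both models, $\eta$ is additive, takes independent values on disjoint sets, and satisfies
\begin{equation}\label{eq:env}
Q(e^{\theta\eta(V)})=e^{\lambda(\theta)|V|},\qquad \theta\in\R,\quad |V|<\infty .
\end{equation}

\section{The directed polymers in the $L^2$ region}

We assume $d\ge3$. Set $\lambda_2=\lambda(2\beta)-2\lambda(\beta)$, which is nonnegative by the Cauchy--Schwarz inequality. The overlap of two paths on $I$ is
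\[
N_I=N_I(\omega,\tilde\omega)=|V_I(\omega)\cap V_I(\tilde\omega)|.
\]
It is nonnegative, additive in $I$, and unchanged when both paths are translated by the same vector. The environment enters the proof only through the following standard identity, valid in both models.

\begin{proposition}\label{prop:two}
For all paths $\omega,\tilde\omega$ and bounded sets of times $I,J$ as above,
\begin{equation}\label{eq:two}
Q\big(e_I(\omega)\,e_J(\tilde\omega)\big)=e^{\lambda_2N_{I\cap J}(\omega,\tilde\omega)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $V=V_I(\omega)$ and $\tilde V=V_J(\tilde\omega)$, so that $|V\cap\tilde V|=N_{I\cap J}$. We have $\eta(V)+\eta(\tilde V)=2\eta(V\cap\tilde V)+\eta(V\triangle\tilde V)$. By independence and \eqref{eq:env}, the logarithm of the left side of \eqref{eq:two} is
\[
\lambda(2\beta)|V\cap\tilde V|+\lambda(\beta)\big(|V\triangle\tilde V|-|V|-|\tilde V|\big)=\lambda_2|V\cap\tilde V|.\qedhere
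\]
\end{proof}

In particular $Q((Z^x_t)^2)=P\otimes P(e^{\lambda_2N_{(0,t]}})$. The $L^2$ region is the set of $\beta$ such that $\lambda_2<\lambda_*$, where
\begin{equation}\label{eq:crit}
\lambda_*=\sup\big\{\gamma\ge0:\ P\otimes P(e^{\gamma N_{(0,\infty)}})<\infty\big\}.
\end{equation}
Fix $A>0$. We call $(t,x,y)$ \emph{admissible} if $|y-x|\le A\sqrt t$ and $p_t(y-x)>0$. The second condition only says that the bridge is defined. We write $\|\cdot\|_q$ for the norm of $L^q(Q)$.

\subsection{The random walk model}

Let $\pi_d<1$ be the probability that the simple random walk returns to its starting point. Under $P\otimes P$, the difference $\omega-\tilde\omega$ has the law of $(\omega_{2s})_{s\in\N}$. Since returns occur only at even times, $P\otimes P(N_{(0,\infty)}\ge k)=\pi_d^k$ for $k\in\N$. Hence $\lambda_*=\ln(1/\pi_d)$.

\begin{theorem}[Sinai, Vargas]\label{th:rw}
Let $d\ge3$, $A>0$ and $\lambda_2<\ln(1/\pi_d)$. Let $(l_t)$ be integers with $l_t\to\infty$ and $l_t=o(t)$. Then, as $t\to\infty$,
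\begin{align}
\sup_{x,y}\ \big\|W_t^{x,y}-Z^x_{l_t}\,\bZ^y_{t,l_t}\big\|_2&\longrightarrow0,\label{eq:L2}\\
\sup_{x,y}\ \big\|W_t^{x,y}-Z^x_{\infty}\,\bZ^y_{t,t}\big\|_1&\longrightarrow0,\label{eq:L1}
\end{align}
where the suprema are over all $x,y$ such that $(t,x,y)$ is admissible.
\end{theorem}

\subsection{The Brownian model}

Here the threshold \eqref{eq:crit} is the positive constant called $\lambda(d)$ in \cite{Va}.

\begin{theorem}[Vargas]\label{th:bm}
Let $d\ge3$, $A>0$ and $\lambda_2<\lambda_*$. Let $(l_t)$ be positive reals with $l_t\to\infty$ and $l_t=o(t)$. Then \eqref{eq:L2} and \eqref{eq:L1} hold for the Brownian model, with the suprema taken over $|y-x|\le A\sqrt t$.
\end{theorem}

\begin{rem}
In \cite{Va}, both theorems are stated for $l_t=o(t^a)$ with $a<1/2$, a special case of the above. The backward partition function is written there without the terminal time $t$ about which the environment is reversed.
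\end{rem}

\section{Proofs}

We use two relations: the description \eqref{eq:bridge} of a bridge outside a time interval, and the pigeonhole inequality \eqref{eq:block}. Subsection 3.1 is written so that it also applies to the Brownian model. The facts that depend on the model are checked for Brownian motion in Subsection 3.2.

\subsection{Proof of Theorem \ref{th:rw}}

We start from two classical facts. The first is the local limit theorem for the simple random walk \cite[Theorem 1.2.1]{La}: with $g(u)=2(d/2\pi)^{d/2}e^{-d|u|^2/2}$,
\begin{equation}\label{eq:llt}
\sup_z\big|t^{d/2}p_t(z)-g(z/\sqrt t)\big|\underset{t\to\infty}{\longrightarrow}0 .
\end{equation}
The supremum is over the $z$ for which $t+z_1+\dots+z_d$ is even, and $p_t$ vanishes at all other points. The second is the Markov property: for $0=s_0<\dots<s_{k+1}=t$, the vector $(\omega_{s_1},\dots,\omega_{s_k})$ has under $P_t^{x,y}$ the density
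\begin{equation}\label{eq:fdd}
\frac1{p_t(y-x)}\prod_{j=0}^kp_{s_{j+1}-s_j}(z_{j+1}-z_j),\qquad z_0=x,\quad z_{k+1}=y .
\end{equation}

Let $X,Y,\tilde X,\tilde Y$ be four independent paths of law $P$, defined on one probability space with measure $\bP$. Given an admissible $(t,x,y)$ and an interval $G=(a,b]$ with $0<a<b<t$, set
\[
\omega^G_s=\begin{cases}x+X_s,&0\le s\le a,\\ y+Y_{t-s},&b\le s\le t,\end{cases}
\qquad
\rho_G=\frac{p_{b-a}(y-x+Y_{t-b}-X_a)}{p_t(y-x)} .
\]
Define $\tilde\omega^G$ and $\tilde\rho_G$ in the same way from $\tilde X$ and $\tilde Y$.

\begin{lemma}\label{lem:bridge}
\begin{enumerate}
\item[(i)] For every measurable $F\ge0$ depending only on the path on $[0,a]\cup[b,t]$,
\begin{equation}\label{eq:bridge}
P_t^{x,y}(F)=\bP\big(\rho_G\,F(\omega^G)\big).
\end{equation}
\item[(ii)] There are $C$ and $t_0$, depending only on $A$ and $d$, such that $\rho_G\le C\,(t/(b-a))^{d/2}$ for $t\ge t_0$.
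\item[(iii)] Along any sequence of admissible triples with $t\to\infty$, and for $0<l=o(t)$, we have $\rho_{(l,t-l]}\to1$ in $\bP$-probability.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply \eqref{eq:fdd} to times in $[0,a]\cup[b,t]$ that include $a$ and $b$. The factors before $a$ form a finite-dimensional density of $x+X$. Since $p_s$ is even, the factors after $b$ form one of $y+Y_{t-\cdot}$. What remains is $\rho_G$.

(ii) By \eqref{eq:llt}, $s^{d/2}p_s(z)$ is bounded in $s$ and $z$. Also $t^{d/2}p_t(y-x)\ge\frac12\min_{|u|\le A}g(u)>0$ for large $t$.

(iii) Put $u=(y-x)/\sqrt t$ and $u'=(y-x+Y_l-X_l)/\sqrt{t-2l}$. The point $y-x+Y_l-X_l$ has the parity of $t-2l$, so \eqref{eq:llt} gives
\[
\rho_{(l,t-l]}=\Big(\frac t{t-2l}\Big)^{d/2}\,\frac{g(u')+o(1)}{g(u)+o(1)},
\]
with error terms that are uniformly small. Since $|u|\le A$ and $\bP(|Y_l-X_l|^2)\le2dl=o(t)$, we have $u'-u\to0$ in probability. Finally, $g$ is uniformly continuous and bounded away from $0$ on $\{|u|\le A\}$.
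\end{proof}

For $0<l<t/2$, split the time interval $T=(0,t]$ into its middle and its ends:
\[
M=(l,t-l],\qquad E=(0,l]\cup(t-l,t].
\]

\begin{lemma}\label{lem:block}
Let $\gamma>0$ and an integer $K\ge2$ satisfy $\lambda_2\le\gamma(1-1/K)$. For any partition of $M$ into intervals $G_1,\dots,G_K$ and any pair of paths,
\begin{equation}\label{eq:block}
e^{\lambda_2N_T}-e^{\lambda_2N_E}\le\sum_{i=1}^K\big(e^{\gamma N_{T\setminus G_i}}-e^{\gamma N_E}\big),
\end{equation}
and each term of the sum is nonnegative.
\end{lemma}

\begin{proof}
The terms are nonnegative because $E\subset T\setminus G_i$. For some $i$ we have $N_{G_i}\le N_M/K$, and then $\lambda_2N_M\le\gamma N_{M\setminus G_i}$. For this $i$,
\[
e^{\lambda_2N_E}\big(e^{\lambda_2N_M}-1\big)\le e^{\gamma N_E}\big(e^{\gamma N_{M\setminus G_i}}-1\big).
\]
This says that the left side of \eqref{eq:block} is at most the $i$-th term.
\end{proof}

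\begin{proof}[Proof of Theorem \ref{th:rw}]
It suffices to work along an arbitrary sequence of admissible triples with $t\to\infty$. We write $l=l_t$ and $W=W_t^{x,y}$. Fix $\gamma\in(\lambda_2,\lambda_*)$, and then $K$ as in Lemma \ref{lem:block}. Let
\[
S_l=N_{(0,l]}(X,\tilde X)+N_{[0,l)}(Y,\tilde Y).
\]
As $l\to\infty$, $S_l$ increases to a limit $S_\infty$. Time $0$ contributes at most $1$ to the overlap, so
\begin{equation}\label{eq:dom}
\bP(e^{\gamma S_\infty})\le e^\gamma\big(P\otimes P(e^{\gamma N_{(0,\infty)}})\big)^2<\infty .
\end{equation}
If $G=(a,b]\subset M$, the pair $(\omega^G,\tilde\omega^G)$ satisfies
\begin{equation}\label{eq:glue}
N_E=S_l,\qquad N_{T\setminus G}=N_{(0,a]}(X,\tilde X)+N_{[0,t-b)}(Y,\tilde Y)\le S_\infty .
\end{equation}
For large $t$, we can cut $M$ into intervals $G_1,\dots,G_K$ of the form $(a,b]$, each of length at least $t/(2K)$. By Lemma \ref{lem:bridge}(ii), the densities $\rho_{G_1},\dots,\rho_{G_K}$ and $\rho_M$ are then all at most $C_K=C(2K)^{d/2}$.

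\medskip
\noindent\emph{Step 1: removing the middle.}
Let $W'=P_t^{x,y}(e_E)$. Expand the square and use \eqref{eq:two}:
\[
\|W-W'\|_2^2=P_t^{x,y}\otimes P_t^{x,y}\big(e^{\lambda_2N_T}-e^{\lambda_2N_E}\big).
\]
Now apply \eqref{eq:block}. Its $i$-th term depends only on the paths outside $G_i$, so we may use \eqref{eq:bridge} with $G=G_i$ for both bridges. By \eqref{eq:glue},
\begin{align*}
\|W-W'\|_2^2&\le\sum_{i=1}^K\bP\Big(\rho_{G_i}\tilde\rho_{G_i}\big(e^{\gamma S_\infty}-e^{\gamma S_l}\big)\Big)\\
&\le KC_K^2\,\bP\big(e^{\gamma S_\infty}-e^{\gamma S_l}\big).
\end{align*}
This tends to $0$ by \eqref{eq:dom} and dominated convergence, because $l\to\infty$.

\medskip
\noindent\emph{Step 2: decoupling the ends.}
By \eqref{eq:bridge}, $W'=\bP(\rho_M\,e_E(\omega^M))$. By the independence of $X$ and $Y$, $Z_l^x\,\bZ^y_{t,l}=\bP(e_E(\omega^M))$. Hence \eqref{eq:two} and \eqref{eq:glue} give
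\begin{align*}
\big\|W'-Z_l^x\,\bZ^y_{t,l}\big\|_2^2&=\bP\big((\rho_M-1)(\tilde\rho_M-1)\,e^{\lambda_2S_l}\big)\\
&\le(C_K+1)\,\bP\big(|\rho_M-1|\,e^{\gamma S_\infty}\big).
\end{align*}
The factor $|\rho_M-1|$ is bounded, and tends to $0$ in probability by Lemma \ref{lem:bridge}(iii). By \eqref{eq:dom} and dominated convergence, the right side tends to $0$. (The bridge density is handled in a similar way in \cite{CCM}.) Together with Step 1, this proves \eqref{eq:L2}.

\medskip
\noindent\emph{Step 3: the $L^1$ form.}
By \eqref{eq:two}, with Fatou's lemma for the first line,
\begin{align*}
\|Z^x_\infty-Z^x_l\|_2^2&\le P\otimes P\big(e^{\lambda_2N_{(0,\infty)}}-e^{\lambda_2N_{(0,l]}}\big),\\
\|\bZ^y_{t,t}-\bZ^y_{t,l}\|_2^2&\le P\otimes P\big(e^{\lambda_2N_{[0,\infty)}}-e^{\lambda_2N_{[0,l)}}\big).
\end{align*}
Both bounds tend to $0$ by dominated convergence. Moreover, $\|Z^x_l\|_2^2$ and $\|\bZ^y_{t,t}\|_2^2$ are at most $P\otimes P(e^{\lambda_2N_{[0,\infty)}})<\infty$. By the Cauchy--Schwarz inequality,
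\begin{multline*}
\big\|Z_\infty^x\bZ^y_{t,t}-Z_l^x\bZ^y_{t,l}\big\|_1\\
\le\|Z^x_\infty-Z^x_l\|_2\,\|\bZ^y_{t,t}\|_2+\|Z^x_l\|_2\,\|\bZ^y_{t,t}-\bZ^y_{t,l}\|_2\longrightarrow0 .
\end{multline*}
Thus \eqref{eq:L1} follows from \eqref{eq:L2}.
\end{proof}

\begin{rem}
With $K=2$, the argument would require $2\lambda_2<\lambda_*$. This is the loss one incurs by applying the Cauchy--Schwarz inequality to the two halves of the bridges. Taking $K$ large removes the loss, and only affects the constant $KC_K^2$.
\end{rem}

\subsection{Proof of Theorem \ref{th:bm}}

Proposition \ref{prop:two} was proved for both models, and Lemma \ref{lem:block} uses only that $N_I$ is nonnegative and additive. The remaining properties used in Subsection 3.1 hold for Brownian motion as follows.
\begin{itemize}
\item With $g(u)=(2\pi)^{-d/2}e^{-|u|^2/2}$, we have $t^{d/2}p_t(z)=g(z/\sqrt t)$ for all $t>0$ and $z\in\R^d$. So \eqref{eq:llt} holds with no error term and no parity condition.
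\item The kernel $p_t$ is even, and \eqref{eq:fdd} gives the finite-dimensional densities of the Brownian bridge. These determine the law of the path on $[0,a]\cup[b,t]$. Also $\bP(|Y_l-X_l|^2)=2dl$. Hence Lemma \ref{lem:bridge} holds with the same proof.
\item The overlap is $N_I=\int_I|U(\omega_s)\cap U(\tilde\omega_s)|\,ds$, where the bars denote volume in $\R^d$. This gives \eqref{eq:glue}. Time $0$ contributes nothing, and \eqref{eq:dom} holds for $\gamma<\lambda_*$ by the definition \eqref{eq:crit}.
\end{itemize}
Steps 1--3 therefore apply word for word, with $M$ cut into $K$ intervals of equal length. \qed

\end{document}
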